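\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\kn}{\barwedge}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

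\title[The Goldberg--Sachs theorem and rigidity in higher dimensions]{The Goldberg--Sachs theorem and the rigidity of algebraically special Einstein metrics in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lorentzian Einstein manifolds with a geodesic multiple Weyl aligned null direction whose optical matrix is invertible, and whose Weyl scalar $W(k,\ell,k,\ell)$ is non-zero on a dense set. We prove the shear-free part of the Goldberg--Sachs theorem for this class in every dimension greater than four: the optical constraint always holds.

In dimension at least six we then show that the null direction is an eigendirection of a closed conformal Killing--Yano $2$-form. The metric is therefore of type D and, locally on a dense open set, a generalised Kerr--NUT--(A)dS metric. When the twist has maximal rank it determines a Robinson structure, and in even dimensions the associated CR manifold is locally embeddable. We assume no fall-off, symmetry or analyticity, and nothing about the optical matrix beyond its invertibility.
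\end{abstract}

\subjclass[2020]{Primary 53C50, 83C20; Secondary 53C25, 53B30, 32V30}
\keywords{Goldberg--Sachs theorem, algebraically special metrics, Robinson structures, conformal Killing--Yano forms, Kerr--NUT--(A)dS metrics}

\maketitle
\tableofcontents

\section{Introduction}
Fino, Leistner and Taghavi-Chabert \cite{FLT} study Lorentzian manifolds that carry a maximal totally null complex distribution $N$ meeting its conjugate in a real null line $K$. The pair $(N,K)$ is an \emph{almost Robinson structure}, and a \emph{Robinson structure} if $N$ is involutive \cite{NT}. Their classification is by intrinsic torsion, but its motivation lies in the Einstein equations. They ask whether Robinson structures or non-shearing congruences are the better guide to higher dimensions, and they point to the Kerr--NUT--(A)dS metrics, whose principal congruences shear and yet belong to Robinson structures. In this article we start from the curvature, and ask what geometry an algebraically special Weyl tensor forces on an Einstein manifold.

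In dimension four the answer is classical, and has three parts.
\begin{itemize}
\item By the \emph{Goldberg--Sachs theorem} \cite{GS}, a repeated principal null direction of an Einstein metric that is not conformally flat is geodesic and non-shearing, and conversely.
\item Such a direction belongs to a Robinson structure, and the field equations are closely tied to the embeddability of the CR structure on its leaf space \cite{LNT,HLN}.
\item The field equations reduce to a system on that leaf space, whose solutions depend on free functions and include the Kerr metric.
\end{itemize}

In higher dimensions, repeated principal null directions are replaced by \emph{multiple Weyl aligned null directions}, or multiple WANDs \cite{CMPP}. Durkee and Reall \cite{DR} showed that an Einstein manifold with a multiple WAND has a geodesic one. The candidate to replace the absence of shear is the \emph{optical constraint}, which asks that $\rho+\rho^\T$ and $\rho\rho^\T$ be proportional, $\rho$ being the optical matrix. It was found for Kerr--Schild metrics in \cite{OPP09a}. For invertible $\rho$, which is the case of black holes, it has been derived in dimension five \cite{OPPR}, under a fall-off condition on the Weyl tensor \cite{OPP09b}, and for non-twisting congruences with non-zero Weyl components $\Phi_{ij}$ \cite{OPP13}. Canonical forms of $\rho$ in dimension six are obtained in \cite{TP}. A different approach, due to Taghavi-Chabert \cite{TC12}, yields Robinson structures from a stronger algebraic condition on the Weyl tensor together with a genericity assumption.

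There is also evidence that the solutions are far more rigid than in dimension four. Bernardi de Freitas, Godazgar and Reall \cite{FGR} proved that in dimension five an invertible optical matrix leaves only the Kerr--(A)dS metrics, with their limits and analytic continuations. Six-dimensional versions are due to Ortaggio \cite{O17} in the Ricci-flat case, and to Koko\v{s}ka and Ortaggio \cite{KO} for generic twist. Both assume a fall-off of the Weyl tensor that excludes NUT charges. Non-shearing congruences are treated in \cite{PO,TC22}. The extension to arbitrary dimension is raised in \cite{KO}, where two obstacles are named: the lack of a Goldberg--Sachs theorem, and the additional spatial components of the Weyl tensor. A recent account of the problem is \cite{KO26}.

We deal with both obstacles under the single assumption that one Weyl scalar does not vanish. The next section describes the results.

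\section{Summary of results}
Let $(\mc M,g)$ be a smooth Lorentzian Einstein manifold of dimension $n+2\geq5$, with any cosmological constant. Let $K$ be a geodesic multiple WAND with invertible optical matrix $\rho$. Choose a section $k$ of $K$ and a null vector $\ell$ with $g(k,\ell)=1$. The function
\[
\varphi:=W(k,\ell,k,\ell)
\]
does not depend on these choices. It is the analogue of the real part of the Newman--Penrose scalar $\Psi_2$, and for the Schwarzschild metric it is proportional to the mass. \emph{If $\varphi\neq0$ on a dense set, we prove the following.}
\begin{enumerate}
\item The optical constraint holds: $\rho+\rho^\T=2r\rho\rho^\T$, where $r$ is an affine parameter (Theorem \ref{thm:GS}).
\item If $n\geq4$, then locally $K$ is an eigendirection of a closed conformal Killing--Yano $2$-form. In particular, $g$ has a Killing field and is of type D (Theorem \ref{thm:CKY}).
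\item If $n\geq4$ and the twist has maximal rank, then $K$ belongs to a canonical Robinson structure. For even $n$, its leaf space is locally a strictly pseudoconvex hypersurface in $\C^{n/2+1}$ (Theorem \ref{thm:Rob}).
\item If $n\geq4$, then near each point of a dense open set $g$ is a generalised Kerr--NUT--(A)dS metric (Theorem \ref{thm:normal}).
\end{enumerate}
Statement (1) fails if the assumption on $\varphi$ is simply omitted, as Example \ref{exa:cone} shows.

Section \ref{sec:algebra} treats the Bianchi identities along a single null geodesic. They can be integrated in terms of one function $H$ with $H''=-\varphi$. If the optical constraint fails, $H$ must be rational, and so it has a pole in the complex $r$-plane. The main step, Proposition \ref{prop:main}, compares orders of poles at that point and reaches a contradiction. Working at this pole rather than at infinity is what removes the need for a fall-off condition.

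Section \ref{sec:geometry} sets up the structure equations and deduces (1). In Section \ref{sec:CKY} we show that the twist obeys an overdetermined equation on the leaf space, and we use its integrability conditions to construct the $2$-form in (2). Section \ref{sec:Rob} contains (3) and (4). The latter relies on the classification of Riemannian metrics with a closed conformal Killing--Yano $2$-form by Houri, Oota and Yasui \cite{HOY}; all other proofs use only standard facts. Section \ref{sec:other} records what remains open.

\section{Algebraic description}\label{sec:algebra}
\subsection{Notation and conventions}
Let $n\geq3$. We identify an $n\times n$ matrix $X$ with the bilinear form $X(x,y)=x^\T Xy$, and a scalar with the corresponding multiple of the identity $I$. We write $\sym X=\frac12(X+X^\T)$ and $\langle X,Z\rangle=\tr(X^\T Z)$, and for vectors $\langle x,y\rangle=x^\T y$ and $x\wedge y=xy^\T-yx^\T$. All of these are extended complex-bilinearly. Repeated indices are summed.

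Our $4$-tensors are skew in the first pair and in the second pair of indices. Those satisfying the first Bianchi identity are called \emph{curvature tensors}. We set
\begin{gather*}
(X\otimes Z)_{ijab}=X_{ij}Z_{ab},\qquad T[X]_{ia}=T_{ijab}X_{jb},\\
(X\kn Z)_{ijab}=X_{ia}Z_{jb}-X_{ib}Z_{ja}-X_{ja}Z_{ib}+X_{jb}Z_{ia}.
\end{gather*}
Thus
\begin{equation}\label{eq:contr}
(X\otimes Z)[Y]=XYZ^\T,\qquad (X\kn I)[Y]=(\tr Y)X+\langle X,Y\rangle-XY^\T-Y^\T X.
\end{equation}
A curvature tensor satisfies $T[X^\T]=T[X]^\T$, and $2T[Y]_{ij}=T_{ijab}Y_{ab}$ for skew $Y$. It is \emph{trace-free} if $T[I]=0$. We shall use several times that a $3$-tensor which is symmetric in one pair of indices and skew in another is zero.

Fix a real trace-free matrix $b=S+B$, with $S$ symmetric and $B$ skew. For a variable $r$, put
\[
P=r-b,\qquad \rho=P^{-1},\qquad t=\tr\rho,\qquad \Gamma=\rho\rho^\T,\qquad \Sigma=r-S.
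\]
A prime denotes the derivative in $r$. We note that
\begin{equation}\label{eq:basic}
P^\T-P=2B,\qquad \rho-\rho^\T=2\rho^\T B\rho,\qquad \rho+\rho^\T=2\rho^\T\Sigma\rho=2\rho\Sigma\rho^\T .
\end{equation}

\subsection{The radial system}
\begin{defn}
A \emph{solution of the radial system} consists of a real matrix $\Phi(r)$ and a real $4$-tensor $T(r)$, defined on an interval free of eigenvalues of $b$, such that
\begin{gather}
(\Phi P)'=-\tr\Phi-(\Phi-\Phi^\T),\label{eq:R1}\\
T'=-2(\Phi-\Phi^\T)\otimes B+(\Phi^\T P)\kn I,\label{eq:R2}\\
\textstyle\sum_{\mathrm{cyc}}T(x,Py,z,u)=0,\label{eq:R3}\\
T[\rho^\T]=-(\Phi+\Phi^\T)P.\label{eq:R4}
\end{gather}
Here and below, cyclic sums are over $(y,z,u)$.
\end{defn}
These are a rewriting of known identities for the Weyl tensor along a multiple WAND, see \cite[Section 3.1]{OPPR}. We derive them in Lemma \ref{lem:radial}.

\begin{lem}\label{lem:int}
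For any solution of the radial system, there are a function $H(r)$, a skew matrix $A(r)$, a constant skew matrix $Q$ and a constant curvature tensor $R$ such that
\begin{gather}
\Phi P=H'-A,\qquad H''=-\tr\Phi,\qquad A'=\Phi-\Phi^\T,\qquad P^\T AP=Q+2HB,\label{eq:HA}\\
T=R-2A\otimes B-(AP-H)\kn I,\label{eq:T}\\
\textstyle\sum_{\mathrm{cyc}}R(x,by,z,u)=2\sum_{\mathrm{cyc}}\langle x,y\rangle Q(z,u).\label{eq:Bi}
\end{gather}
Moreover, with $G:=H'+tH$,
\begin{equation}\label{eq:E}
P^\T R[\rho^\T]=Q\Gamma P-P^\T\Gamma Q+2HP^\T\Gamma P-2G\Sigma+(tQ-Q\rho-\rho^\T Q).
\end{equation}
The function $H$ is unique up to a constant. Adding $c$ to $H$ subtracts $c\,I\kn I$ from $R$.
\end{lem}

\begin{proof}
By \eqref{eq:R1}, the trace-free symmetric part $C$ of $\Phi P$ is constant. We first show that $C=0$. Equations \eqref{eq:R1} and \eqref{eq:R2} are linear, with coefficients holomorphic off the spectrum of $b$. We may thus continue the solution along a path in $\C$ to large positive $r$, where it may be complex-valued, and \eqref{eq:R4} persists. Now \eqref{eq:R1} reads
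\[
\Phi'=-(2\Phi-\Phi^\T+\tr\Phi)\rho,\qquad \rho=r^{-1}+O(r^{-2}).
\]
The operator in brackets is self-adjoint, with eigenvalues $1$, $3$ and $n+1$ on trace-free symmetric, skew and scalar matrices respectively. Gr\"onwall's inequality gives $\Phi=O(r^{-1})$. The skew and scalar parts then satisfy equations $\psi'=-c\psi/r+O(r^{-3})$ with $c\geq3$, and so are $O(r^{-2})$. Hence
\begin{equation}\label{eq:decay}
\Phi=Cr^{-1}+O(r^{-2}).
\end{equation}
By \eqref{eq:R2}, $T=r\,C\kn I+O(\log r)$. Letting $r\to\infty$ in \eqref{eq:R4} gives $(n-2)C=-2C$, so $C=0$.

Returning to the original interval, we can write $\Phi P=H'-A$ with $A$ skew. The scalar and skew parts of \eqref{eq:R1} give $H''$ and $A'$. It follows that $(P^\T AP)'=2H'B$, which proves \eqref{eq:HA}. The matrix $X=AP-H$ satisfies $X'=-\Phi^\T P$, so \eqref{eq:R2} integrates to \eqref{eq:T} with $R$ constant.

Insert \eqref{eq:T} in \eqref{eq:R3}. The last two terms of \eqref{eq:T} contribute
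\[
\textstyle\sum_{\mathrm{cyc}}\big(2(X-AP)(x,y)B(z,u)+\langle x,y\rangle(P^\T X-X^\T P)(z,u)\big).
\]
As $P^\T X-X^\T P=2Q+2HB$, this equals $2\sum_{\mathrm{cyc}}\langle x,y\rangle Q(z,u)$. So \eqref{eq:R3} is affine in $r$. Its linear term says that $R$ is a curvature tensor, and its constant term is \eqref{eq:Bi}.

Finally, by \eqref{eq:contr}, equation \eqref{eq:R4} becomes
\[
R[\rho^\T]=-2A\rho^\T B+(t-\rho-\rho^\T)AP+2H(\rho-t)-2H'\rho^\T\Sigma.
\]
Substituting $A=\rho^\T Q\rho+H(\rho-\rho^\T)$, we get
\[
R[\rho^\T]=-2\rho^\T Q\Gamma B+(t-\rho-\rho^\T)\rho^\T Q+2H\Gamma P-2G\rho^\T\Sigma.
\]
Multiplying by $P^\T$ and using $-2\Gamma B=\Gamma P-\rho$ gives \eqref{eq:E}.
\end{proof}

Two consequences will be used repeatedly. The last bracket in \eqref{eq:E} is skew and the other terms on the right are symmetric, so
\begin{equation}\label{eq:Es}
\sym\big(P^\T R[\rho^\T]\big)=Q\Gamma P-P^\T\Gamma Q+2HP^\T\Gamma P-2G\Sigma.
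\end{equation}
Next, contracting $(z,u)$ in \eqref{eq:Bi} with a skew matrix $Y$ gives
\begin{equation}\label{eq:II}
R[bY]=R[Y]b-2YQ-\langle Q,Y\rangle.
\end{equation}
Since $R[Y]$ is skew, this implies
\begin{equation}\label{eq:IIs}
\sym\big(P^\T R[PY]\big)=2\sym(P^\T YQ)+\langle Q,Y\rangle\Sigma.
\end{equation}

\subsection{The optical constraint}
\begin{prop}\label{prop:main}
If the radial system has a solution for which $\tr\Phi$ is not identically zero, then $b$ is skew.
\end{prop}

\begin{proof}
Suppose that $S\neq0$. As $S$ is trace-free, it is enough to show that $S$ is scalar.

\emph{Step 1: $H$ is rational and has a pole.} Let $Z=\rho^\T P$. Then $P^\T\Gamma P=Z^\T Z$, and $Z^\T\Sigma Z=\Sigma$ by \eqref{eq:basic}. So \eqref{eq:Es} expresses $H-G\Sigma$ as a rational matrix function with poles only in the spectrum of $b$. Since $I$ and $S$ are independent, the same holds for $G$ and $H$. Our identities are therefore identities of rational functions on $\C$. By \eqref{eq:decay}, the non-zero function $H''=-\tr\Phi$ tends to zero at infinity. Hence $H$ is not a polynomial, and has a pole of order $q\geq1$ at an eigenvalue $\beta$ of $b$.

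From now on, orders and regularity refer to $r=\beta$. Put $\eps=r-\beta$ and $P_0=\beta-b$. Let $d\geq1$ be the order of $\rho$, and $\rho_0$ its leading coefficient. From $P\rho=\rho P=I$ we have
\begin{equation}\label{eq:lead}
\begin{gathered}
\im\rho_0\subset\ker P_0,\qquad \im\rho_0^\T\subset\ker P_0^\T,\\
\im\rho_0\subset\im P_0,\qquad \im\rho_0^\T\subset\im P_0^\T\qquad\text{if }d\geq2.
\end{gathered}
\end{equation}
If $d=1$, then $\rho_0$ is the spectral projector $\Pi$ onto $\V_\beta:=\ker P_0$. Since $t$ has a simple pole, $G$ has order at most $q+1$.

\emph{Step 2: the case of real $\beta$.} Here $P_0^\T$ is injective on $\im P_0$. So if $d\geq2$, then $\rho_0^\T P_0\neq0$ by \eqref{eq:lead}. Now whenever $\rho_0^\T P_0\neq0$, the matrix $Z$ has order $d$ and a real leading coefficient, so that $HZ^\T Z$ has order $q+2d$. All other terms of \eqref{eq:Es} have order at most $\max(2d,q+1)$, which is impossible.

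Thus $d=1$, $P_0^\T\Pi=0$ and $Z$ is regular. Both $P$ and $P^\T$ act on $\V_\beta$ as $\eps$. Restricted to $\V_\beta\times\V_\beta$, equation \eqref{eq:Es} says that $H-\eps G$ is regular, so $G$ has order exactly $q+1$. Every term of \eqref{eq:Es} other than $G\Sigma$ has order at most $q$. Therefore $\Sigma(\beta)=0$, and $S$ is scalar.

\emph{Step 3: if $\beta$ is not real, then $d=1$ and $b^\T$ acts on $\V_\beta$ as $\bar\beta$.} The matrix $\Sigma(\beta)=\frac12(P_0+P_0^\T)$ is now invertible, so $P_0^\T$ is injective on $\ker P_0$. Let $d'$ be the order of $\Gamma$, and $\Gamma_0$ its leading coefficient, which is symmetric. From $P\Gamma=\rho^\T$ we have $d'\geq d$. If $d'>d$, then $P_0\Gamma_0=0$, so $\Gamma_0$ lies in the symmetric square of $\ker P_0$, and $P_0^\T\Gamma_0P_0\neq0$. Then $HP^\T\Gamma P$ has order $q+d'$, whereas the other terms of \eqref{eq:Es} have order at most $\max(d',q+1)$. This is impossible, so
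\[
d'=d,\qquad P_0\Gamma_0=\rho_0^\T.
\]
The terms of order $q+d$ in \eqref{eq:Es} show that the singular matrix $P_0^\T\Gamma_0P_0$ is a multiple of the invertible matrix $\Sigma(\beta)$. Hence it is zero, that is,
\[
\im(\Gamma_0P_0)\subset\mathbb U:=\ker P_0^\T .
\]
Further, $P_0\Gamma_0P_0=\rho_0^\T P_0$ has the same image as $\rho_0^\T$, because its transpose $P_0^\T\rho_0$ has the same rank as $\rho_0$. So each $u\in\im\rho_0^\T\subset\mathbb U$ can be written as $u=P_0u_1$ with $u_1\in\mathbb U$.

Any $v\in\mathbb U$ satisfies $\bar v^\T b=\bar\beta\bar v^\T$, since $b$ is real. The vector $u-(\beta-\bar\beta)u_1=(\bar\beta-b)u_1$ therefore lies in $\mathbb U$ and is Hermitian-orthogonal to $\mathbb U$. It must vanish, and we conclude that
\[
bu=\bar\beta u,\qquad b^\T u=\beta u\qquad\text{for all }u\in\im\rho_0^\T .
\]
In particular $P_0\bar u=0$. If $d\geq2$, then $u\in\im P_0^\T$ gives $\bar u^\T u=0$ for all such $u$, which is absurd. So $d=1$ and $\im\rho_0^\T=\mathbb U$. By dimension, $\mathbb U=\V_{\bar\beta}$, and conjugation proves the claim.

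\emph{Step 4: conclusion for non-real $\beta$.} By Step 3, the space $\V_\beta\oplus\V_{\bar\beta}$ and its orthogonal complement $\V'$ are invariant under $b$ and $b^\T$. On the first of these, $S=\operatorname{Re}\beta$ and $Z^\T Z=I$. On $\V'$, the matrix $Z$ is regular and invertible at $\beta$. Also $\Pi^\T$ is the spectral projector of $b$ onto $\V_{\bar\beta}$. Consider the skew matrix
\[
Y=\frac{\Pi^\T-\Pi}{(r-\beta)(r-\bar\beta)}.
\]
Modulo regular terms,
\[
PY\equiv\rho^\T\equiv\Gamma P\equiv\eps^{-1}\Pi^\T,\qquad P^\T Y\equiv-\eps^{-1}\Pi .
\]
So \eqref{eq:Es} and \eqref{eq:IIs} have the same left-hand side modulo regular terms, and likewise $Q\Gamma P-P^\T\Gamma Q\equiv2\sym(P^\T YQ)$. Subtracting, and putting $G_1=G+\frac12\langle Q,Y\rangle$, we find that
\[
HZ^\T Z-G_1\Sigma=Z^\T(H-G_1\Sigma)Z
\]
is regular. Restricting to the two summands, we see that $H-G_1(r-\operatorname{Re}\beta)$ is regular, and that $H-G_1(r-S)$ is regular on $\V'$. The first statement shows that $G_1$ has a pole. The difference of the two then gives $S=\operatorname{Re}\beta$ on $\V'$. Thus $S$ is scalar.
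\end{proof}

\subsection{The skew-symmetric case}
When $b$ is skew, we have $\Gamma=(r^2-b^2)^{-1}$, and we reserve the letter $Y$ for the skew part of $\rho$:
\[
Y=b\Gamma,\qquad \rho=r\Gamma+Y,\qquad \langle b,Y\rangle=n-rt.
\]

\begin{lem}\label{lem:skew}
Suppose that $b$ is skew. There is a unique choice of $H$ in Lemma \ref{lem:int} for which $R$ is trace-free, and then
\begin{equation}\label{eq:skew}
R[b]=-(n-2)Q,\qquad (n-4)[Q,b]=0,\qquad 2(rG-H)=\langle Q,Y\rangle.
\end{equation}
If $[Q,b]=0$, we also have
\begin{equation}\label{eq:RY}
R[Y]=-(rt-2)\Gamma Q-\langle Q,Y\rangle Y.
\end{equation}
\end{lem}

\begin{proof}
Here $P^\T\Gamma P=I$ and $\Sigma=r$. So the trace-free part of \eqref{eq:E} is an identity of rational functions, and letting $r\to\infty$ shows that $R[I]$ is scalar. A unique shift of $H$ makes it zero.

Contracting \eqref{eq:Bi} over $x$ and $z$ now gives the first identity. By \eqref{eq:II}, the symmetric matrix $R[b^2]$ equals $-(n-2)Qb-2bQ-\langle Q,b\rangle$, which gives the second. Since $PY=I-r\rho^\T$ and $P^\T Y=r\rho-I$, equation \eqref{eq:IIs} gives
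\[
\sym(P^\T R[\rho^\T])=Q\rho^\T-\rho Q-\langle Q,Y\rangle,
\]
and comparison with \eqref{eq:Es} yields the third. If $[Q,b]=0$, then \eqref{eq:E} becomes $R[\rho^\T]=(t\rho^\T-2\Gamma)Q-\langle Q,Y\rangle\rho^\T$, whose skew part is \eqref{eq:RY}.
\end{proof}

\section{Algebraically special Einstein manifolds}\label{sec:geometry}
\subsection{Multiple WANDs}
Let $(\mc M,g)$ be a Lorentzian manifold of dimension $n+2\geq5$ with $\Ric=(n+1)\lambda g$. We write $\Rm(X_1,X_2,X_3,X_4)=g([\nabla_{X_3},\nabla_{X_4}]X_2-\nabla_{[X_3,X_4]}X_2,X_1)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. The Weyl tensor $W$ is then given by
\[
\Rm(X_1,X_2,\cdot,\cdot)=W(X_1,X_2,\cdot,\cdot)+\lambda X_1^\flat\wedge X_2^\flat .
\]

\begin{defn}
A null line distribution $K$, spanned by $k$, is a \emph{multiple WAND} if $W(k,\cdot,\cdot,\cdot)$ vanishes on $K^\perp$. If $K$ is geodesic, its \emph{optical matrix} $\rho$ is the endomorphism of $K^\perp/K$ induced by $\nabla k$, and its \emph{twist} is the skew part of $\rho$. We call $K$ \emph{non-degenerate} if it is geodesic and $\rho$ is everywhere invertible. It then satisfies the \emph{optical constraint} if $\rho+\rho^\T$ is a multiple of $\rho\rho^\T$, that is, if $\sym\rho^{-1}$ is scalar.
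\end{defn}

From now on $K$ is a non-degenerate multiple WAND, $\nabla_kk=0$, and we work locally. We denote the leaf space of $K$ by $\ul{\mc M}$, and call a form \emph{basic} if it is pulled back from $\ul{\mc M}$.

\subsection{Structure equations}
Take a frame $(k,\ell,m_i)$, and let $\kappa=k^\flat$, $\nu=\ell^\flat$, $\theta^i=m_i^\flat$, with $g=2\kappa\nu+\theta^i\theta^i$. Define connection forms by
\[
\nabla k=\alpha k+\varpi^im_i,\qquad \nabla\ell=-\alpha\ell+\eta^im_i,\qquad \nabla m_j=-\eta^jk-\varpi^j\ell+\omega_{ij}m_i .
\]
They satisfy
\begin{equation}\label{eq:torsion}
\begin{gathered}
\d\kappa=\alpha\wedge\kappa+\varpi^i\wedge\theta^i,\qquad \d\nu=-\alpha\wedge\nu+\eta^i\wedge\theta^i,\\
\d\theta^i=-\omega_{ij}\wedge\theta^j+\nu\wedge\varpi^i+\kappa\wedge\eta^i,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:curv}
\begin{aligned}
\Rm(\ell,k,\cdot,\cdot)&=\d\alpha+\varpi^i\wedge\eta^i,\\
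\Rm(m_i,k,\cdot,\cdot)&=\d\varpi^i-\alpha\wedge\varpi^i+\omega_{ij}\wedge\varpi^j,\\
\Rm(m_i,\ell,\cdot,\cdot)&=\d\eta^i+\alpha\wedge\eta^i+\omega_{ij}\wedge\eta^j,\\
\Rm(m_i,m_j,\cdot,\cdot)&=\d\omega_{ij}+\omega_{il}\wedge\omega_{lj}-\varpi^i\wedge\eta^j-\eta^i\wedge\varpi^j .
\end{aligned}
\end{equation}
Put $\Phi_{ij}=W(k,m_i,\ell,m_j)$. The symmetries and tracelessness of $W$ give
\[
\varphi=\tr\Phi,\qquad W(k,\ell,k,m_i)=0,\qquad W(k,\ell,m_i,m_j)=\Phi_{ij}-\Phi_{ji}.
\]

We choose the frame as in \cite{OPP09a,FGR,KO}. As $\rho$ is invertible, the vectors $X$ with $\nabla_Xk\in K$ form a Lorentzian $2$-plane containing $K$. Along a hypersurface transverse to $K$ we take $\ell$ in this plane, and we then transport the frame parallelly along $k$. All connection forms now annihilate $k$, and inserting $k$ in \eqref{eq:torsion} and \eqref{eq:curv} gives
\begin{gather*}
\mc L_k\kappa=\mc L_k\varpi^i=0,\qquad \mc L_k\theta^i=\varpi^i,\qquad \mc L_k\nu=\alpha,\\
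\mc L_k\alpha=(\lambda-\varphi)\kappa,\qquad \mc L_k\omega=(\Phi-\Phi^\T)\kappa .
\end{gather*}
So $(\kappa,\varpi^i)$ is a coframe of $\ul{\mc M}$, and $\theta=P\varpi$, where $P=\rho^{-1}$ satisfies $k(P)=I$. The function $r=\frac1n\tr P$ is an affine parameter, and $P=r-b$ with $b$ basic and trace-free. The vectors $e_a=P_{ia}m_i$ satisfy $\varpi^i(e_a)=\delta^i_a$.

Choose $\wh H$ and a skew matrix $\wh A$ with $\wh H''=\lambda-\varphi$ and $\wh A'=\Phi-\Phi^\T$. After adding a basic function to $\wh H$, we have
\begin{equation}\label{eq:forms}
\alpha=\alpha_0+\wh H'\kappa,\qquad \omega=\omega_0+\wh A\kappa,\qquad \nu=\d r+r\alpha_0+w_i\varpi^i+\wh H\kappa,
\end{equation}
with $\alpha_0$, $\omega_0$ and $w_i$ basic. Write $\eta=L\varpi+\zeta\kappa$, and let $\Omega$ be the curvature of $\omega_0$. We use the same letter for the basic $4$-tensor $\Omega_{ijab}=\Omega_{ij}(e_a,e_b)$.

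\begin{lem}\label{lem:radial}
Along each geodesic of $K$, the matrix $\Phi$ and the tensor $T_{ijab}=W(m_i,m_j,e_a,e_b)$ solve the radial system.
\end{lem}

\begin{proof}
We have $\Rm(m_i,k,\cdot,\cdot)=-(\Phi+\lambda)_{ij}\,\kappa\wedge\theta^j$, so the second line of \eqref{eq:curv} reads
\begin{equation}\label{eq:dvarpi}
\d\varpi-\alpha_0\wedge\varpi+\omega_0\wedge\varpi=\kappa\wedge\big(\wh H'-\wh A-(\Phi+\lambda)P\big)\varpi .
\end{equation}
The left-hand side is basic, and differentiating in $r$ gives \eqref{eq:R1}. The third line of \eqref{eq:curv}, evaluated on $(k,e_a)$, gives $L'=-(\Phi^\T+\lambda)P$. As $\d\kappa(e_a,e_b)=-2B_{ab}$, the fourth line, evaluated on $(e_a,e_b)$, is
\begin{equation}\label{eq:Gauss}
T+\tfrac12\lambda P\kn P=\Omega-2\wh A\otimes B-L\kn I .
\end{equation}
Its derivative in $r$ is \eqref{eq:R2}. Finally, \eqref{eq:R3} is the first Bianchi identity for $W$, and \eqref{eq:R4} expresses that $W$ is trace-free.
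\end{proof}

\subsection{The Goldberg--Sachs theorem}
\begin{thm}\label{thm:GS}
Let $(\mc M,g)$ be a Lorentzian Einstein manifold of dimension at least five with a non-degenerate multiple WAND $K$. Along every geodesic of $K$ on which $\varphi$ is not identically zero,
\[
\rho+\rho^\T=2r\rho\rho^\T
\]
for an affine parameter $r$. In particular, if $\varphi\neq0$ on a dense set, then $K$ satisfies the optical constraint everywhere.
\end{thm}

\begin{proof}
Lemma \ref{lem:radial} and Proposition \ref{prop:main} give $S=0$ at any point where $\varphi\neq0$. The endomorphism $S$ is continuous and parallel along $k$, and the result follows from \eqref{eq:basic}.
\end{proof}

\begin{exa}\label{exa:cone}
Non-degenerate multiple WANDs that violate the optical constraint are known \cite[Appendix F]{OPP13}. For a simple instance, let $\d s^2+s^2g_0$ be a Ricci-flat Riemannian cone that is not flat, and take
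\[
g=-\d\tau^2+\d z^2+\d s^2+s^2g_0,\qquad k=\partial_\tau+\operatorname{grad}\varrho,\qquad \varrho^2=z^2+(s-1)^2,
\]
on the region $s>1$. Then $k$ is a null gradient and $W(k,\cdot,\cdot,\cdot)=0$, so $\varphi=0$. The optical matrix is symmetric, with the two distinct non-zero eigenvalues $1/\varrho$ and $(s-1)/(s\varrho)$.
\end{exa}

\section{Closed conformal Killing--Yano forms}\label{sec:CKY}
\subsection{Statement of the result}
A \emph{closed conformal Killing--Yano $2$-form} is a $2$-form $h$ such that $\nabla_Xh=X^\flat\wedge\xi^\flat$ for all $X$, where $\xi$ is a vector field, called its \emph{associated vector field}. The following lemma is essentially known \cite{Tach,MTC}.

\begin{lem}\label{lem:converse}
Let $h$ be such a form on a Lorentzian Einstein manifold. Then $\xi$ is a Killing field, and any null eigendirection of $h$ with non-zero eigenvalue is a geodesic multiple WAND.
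\end{lem}

\begin{proof}
View $h$ as an endomorphism. The Ricci identity for $h$ reads $W(h\cdot,\cdot,\cdot,\cdot)+W(\cdot,h\cdot,\cdot,\cdot)=\Lambda\kn g$, where $\Lambda$ is, up to sign and transposition, $\nabla\xi$ plus a multiple of $h$. Adding the same identity with the two pairs exchanged gives $h\cdot W=2(\sym\Lambda)\kn g$, where $h\cdot W$ is the sum of the insertions of $h$ in the four slots. The left-hand side is trace-free, so both sides vanish. Thus $\xi$ is Killing, and $W$ vanishes on four eigenvectors of $h$ unless their eigenvalues add up to zero.

Let $hk=rk$ with $k$ null and, say, $r>0$. Then $h$ is diagonalisable over $\C$, with simple eigenvalues $\pm r$ and all others imaginary. The space $k^\perp$ is spanned by eigenvectors whose eigenvalues have non-negative real part, so $k$ spans a multiple WAND. Differentiating $hk=rk$ along $k$ shows that $(h-r)\nabla_kk$ is a multiple of $k$, and hence so is $\nabla_kk$.
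\end{proof}

The next theorem is a converse.

\begin{thm}\label{thm:CKY}
Let $(\mc M,g)$ be a Lorentzian Einstein manifold of dimension at least six with a non-degenerate multiple WAND $K$. Suppose that $\varphi\neq0$ on a dense set. Then near every point there are a closed conformal Killing--Yano $2$-form $h$, a section $k$ of $K$ and a function $r$ such that
\[
h(\cdot,k)=r\,k^\flat,\qquad k(r)=1 .
\]
The associated vector field $\xi$ is a Killing field with $g(\xi,k)=1$. There is a second geodesic multiple WAND, so that $g$ is of type D.

The forms, vector fields and multiple WANDs above also exist if one assumes instead that $K$ satisfies the optical constraint, and that there is no open set on which $\varphi$ and the twist both vanish.
\end{thm}

By Theorem \ref{thm:GS}, the first set of hypotheses implies the second. We assume the second for the rest of this section. Thus $n\geq4$, the matrix $b$ is skew, and the twist is $Y=b\Gamma$.

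\subsection{The geometry of the leaf space}
Let $H$, $A$, $Q$ and $R$ be as in Lemma \ref{lem:skew}. They are smooth, being determined algebraically by $P$, $\Phi$ and $T$. In \eqref{eq:forms} we take
\[
\wh H=H+\tfrac12\lambda r^2+U,\qquad \wh A=A+\lambda b,
\]
where $U$ is basic.

We say that a quantity has \emph{weight} $j$ if it is multiplied by $c^j$ when $(k,\ell)$ is replaced by $(ck,c^{-1}\ell)$, with $c>0$ basic. For example, $\kappa$ and $\varpi^i$ have weight $1$, $r$ and $b$ have weight $-1$, and $w_i$, $H$ and $U$ have weight $-2$. The form $\alpha_0$ changes by $\d\log c$. Let $\D$ be the exterior covariant derivative given by $\d-j\alpha_0$ in weight $j$, and by $\omega_0$ on indices. For a function $f$, write
\[
\D f=f'\,\D r+f_{;a}\varpi^a+\dot f\kappa ,
\]
and let $f_;$ be the vector with components $f_{;a}$. Put $M_{ia}=w_{i;a}$ and $F=\d\alpha_0$.

By \eqref{eq:HA}, the right-hand side of \eqref{eq:dvarpi} vanishes. Together with the first equation in \eqref{eq:torsion}, this gives
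\begin{equation}\label{eq:leaf}
\D\varpi^i=0,\qquad \D\kappa=-b_{ij}\varpi^i\wedge\varpi^j .
\end{equation}
The equation for $\d\theta$ becomes $-\D b\wedge\varpi+\kappa\wedge\wh AP\varpi=w_j\varpi^j\wedge\varpi+\kappa\wedge(\wh H+L)\varpi$. Since $b$ is skew, it determines $b_{ij;a}$:
\begin{equation}\label{eq:Db}
b_{ij;a}=\delta_{ia}w_j-\delta_{ja}w_i,\qquad L=\wh AP-\wh H-\dot b .
\end{equation}
Under a fall-off assumption, the first of these equations appears in \cite{KO}. Applying $\D$ to \eqref{eq:leaf}, we find that for some basic $E_i$,
\begin{equation}\label{eq:F}
\begin{aligned}
F&=\dot b_{ij}\varpi^i\wedge\varpi^j+\kappa\wedge E_i\varpi^i,\\
\Omega_{ij}&=\tfrac12\Omega_{ijab}\varpi^a\wedge\varpi^b+\kappa\wedge(E_i\varpi^j-E_j\varpi^i).
\end{aligned}
\end{equation}
The equation for $\d\nu$, evaluated on $(e_a,\ell)$, gives
\begin{equation}\label{eq:zeta}
P^\T\zeta=rE+\dot w-\wh H_;+\wh H'w .
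\end{equation}
For skew matrices, $X\odot Z:=2X\otimes Z+2Z\otimes X+X\kn Z$ is a curvature tensor. Substituting \eqref{eq:T} and \eqref{eq:Db} into \eqref{eq:Gauss}, we obtain
\begin{equation}\label{eq:Omega}
\Omega=R+\tfrac12\lambda\,b\odot b-(\lambda b^2+U+\dot b)\kn I .
\end{equation}

\begin{lem}\label{lem:bdot}
We have $\dot b=0$, $[Q,b]=0$ and $M=Q-2Ub-\lambda b^3$.
\end{lem}

\begin{proof}
For a $4$-tensor, let $[T,b]=T(b\cdot,\cdot,\cdot,\cdot)+T(\cdot,b\cdot,\cdot,\cdot)$, and let $b\cdot T$ be the corresponding sum over all four slots. Evaluate the identity $\D^2b=Fb+[\Omega,b]$ on $(e_a,e_b)$, using \eqref{eq:leaf}, \eqref{eq:Db} and \eqref{eq:F}. The result is
\[
[\Omega,b]+M\kn I+2\dot b\otimes b+2b\otimes\dot b=0 .
\]
By \eqref{eq:Omega} and the rule $[X\kn Z,b]=-(bX)\kn Z-X\kn(bZ)$, this becomes
\begin{equation}\label{eq:intb}
[R,b]+\Lambda\kn I+\dot b\odot b=0,\qquad \Lambda:=M+\lambda b^3+2Ub+b\dot b .
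\end{equation}
Its part that is symmetric under the exchange of the two pairs is
\begin{equation}\label{eq:Z}
\mc Z:=\dot b\odot b+(\sym\Lambda)\kn I=-\tfrac12\,b\cdot R .
\end{equation}
As $b\cdot R$ is trace-free, $\mc Z$ is the trace-free part of $\dot b\odot b$.

Suppose first that $n\geq5$. By \eqref{eq:skew}, $(b\cdot R)[b]=[R[b],b]=0$. Hence
\[
|\mc Z|^2=\mc Z_{ijab}(\dot b\odot b)_{ijab}=12\langle\mc Z[b],\dot b\rangle=0 .
\]
If $x$ and $y$ span a totally null plane in $\C^n$, we get $0=\mc Z(x,y,x,y)=6\,\dot b(x,y)\,b(x,y)$. For $n\geq5$ these planes form an irreducible variety, and their bivectors span $\bigwedge^2\C^n$. So $\dot b=0$ wherever $b\neq0$. This also holds in the interior of $\{b=0\}$, and thus everywhere.

Suppose now that $n=4$. By \eqref{eq:F}, the terms containing $\kappa$ in the Bianchi identity $\D\Omega_{ij}=0$ say that $\dot\Omega$ is of the form $X\kn I$. So by \eqref{eq:Omega}, the trace-free part $\mc W$ of $R+\frac12\lambda\,b\odot b$ satisfies $\dot{\mc W}=0$. Also $b\cdot\mc W=b\cdot R=-2\mc Z$. We take self-dual parts. Then $\mc W^+$ is a trace-free quadratic form on the three-dimensional space $\bigwedge^2_+$, on which $b$ acts as an infinitesimal rotation about $b^+$. The form $\mc Z^+$ is a non-zero multiple of the trace-free symmetric product of $\dot b^+$ and $b^+$.

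Work where $b^+\neq0$. Evaluating $b\cdot\mc W^+=-2\mc Z^+$ on $b^+$ gives $\dot b^+\perp b^+$. So $\mc Z^+$ vanishes on the plane $(b^+)^\perp$, and the restriction of $\mc W^+$ to this plane is a multiple of the metric. At a point where $\mc W^+=0$, we have $\mc Z^+=0$ and so $\dot b^+=0$. If $\mc W^+\neq0$, there are at most two planes with this property. Since $\dot{\mc W}^+=0$, the line of $b^+$ is then parallel along the curves $\varpi^i=0$ in $\ul{\mc M}$, and again $\dot b^+=0$. As before, this extends to all points. The same argument applies to $b^-$.

Thus $\dot b=0$ for all $n\geq4$. Now \eqref{eq:Z} gives $\sym\Lambda=0$ and $b\cdot R=0$, and the latter implies $[Q,b]=0$. Contracting \eqref{eq:intb} with $I$ gives $R[b]+(n-2)\Lambda=0$, that is, $\Lambda=Q$.
\end{proof}

\begin{lem}\label{lem:flat}
We have $F=0$ and $\dot w=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:bdot}, $F=\kappa\wedge E_i\varpi^i$. Modulo $\kappa$, the equation $\d F=0$ says that $\langle E,x\rangle b+E\wedge bx=0$ for all $x$. Evaluating $\D^2b=Fb+[\Omega,b]$ on $(\ell,x^ae_a)$ gives
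\[
x\wedge(\dot w-bE)=\langle E,x\rangle b-E\wedge bx=2\langle E,x\rangle b .
\]
Taking $x\perp E$ shows that $\dot w=bE$. Hence $E=0$ and $\dot w=0$ wherever $b\neq0$.

By continuity, it remains to treat an open set on which $b=0$ and $\varphi\neq0$. This is the Robinson--Trautman case \cite{PO}. There $w$, $Q$ and $\wh A$ vanish, and \eqref{eq:skew} gives $H=\mathsf m\,r^{1-n}$, where $\mathsf m$ is a non-zero basic function of weight $-(n+1)$. We have $\eta=-\wh H\varpi+\zeta\kappa$ with $\zeta=E-\wh H_;/r$, and therefore
\[
\Rm(m_i,\ell,\cdot,\cdot)=-\big(\wh H'\nu+\wh H_{;a}\varpi^a+(\dot H+\dot U)\kappa\big)\wedge\varpi^i+\D\zeta_i\wedge\kappa .
\]
The equation $0=\Ric(\ell,m_j)=\Rm(m_i,\ell,m_i,m_j)-\Rm(m_j,\ell,k,\ell)$ becomes
\[
0=r\wh H_;'+(n-2)\wh H_;=(n-2)U_;-\mathsf m_;r^{1-n},
\]
so $U_;=\mathsf m_;=0$. Then $\Ric(\ell,\ell)=0$ reads $n\dot U+n\dot{\mathsf m}\,r^{1-n}+E_{i;i}=0$, so $\dot{\mathsf m}=0$. Thus $\D\mathsf m=0$, and $(n+1)F\mathsf m=\D^2\mathsf m=0$.
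\end{proof}

From now on we rescale $k$ so that $\alpha_0=0$. The matrices $Q$, $M$ and $\wh A$ are skew and commute with $b$, and \eqref{eq:HA} and Lemma \ref{lem:bdot} give
\begin{equation}\label{eq:Ahat}
A=\Gamma Q+2HY,\qquad P^\T\wh AP=M+2\wh Hb .
\end{equation}

\subsection{Construction of the $2$-form}
Define a $2$-form $h$, a vector field $\xi$ and a vector $y$ by
\begin{gather*}
h(\ell,k)=r,\qquad h(k,m_i)=0,\qquad h(m_i,m_j)=b_{ij},\qquad h(m_i,\ell)=w_i,\\
\xi=\ell+\wh Hk,\qquad y=\wh H_;+\wh Aw .
\end{gather*}

\begin{lem}\label{lem:defect}
For all $X$, we have $\nabla_Xh=X^\flat\wedge\xi^\flat+\kappa(X)\,y_i\theta^i\wedge\kappa$. Moreover,
\begin{equation}\label{eq:y1}
y'+ty=2\rho y .
\end{equation}
\end{lem}

\begin{proof}
Using \eqref{eq:forms} and \eqref{eq:Db}, we compute the $1$-forms
\begin{align*}
(\nabla h)(k,m_i)&=b_{ij}\varpi^j-r\varpi^i=-\theta^i,\\
(\nabla h)(\ell,k)&=\d r+w_i\varpi^i=\nu-\wh H\kappa,\\
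(\nabla h)(m_i,m_j)&=\D b_{ij}+[\wh A,b]_{ij}\kappa-w_j\varpi^i+w_i\varpi^j=0,\\
(\nabla h)(m_i,\ell)&=(M-P^\T L)_{ij}\varpi^j+(\wh Aw+\wh H'w-P^\T\zeta)_i\,\kappa=\wh H\theta^i+y_i\kappa .
\end{align*}
The last equality uses \eqref{eq:Ahat} and \eqref{eq:zeta}. This proves the first claim.

We pass to abstract indices on $\mc M$ and regard $y$ as the $1$-form $y_i\theta^i$. On an Einstein manifold, $\nabla^b\nabla_ah_{bc}-\nabla_a\nabla^bh_{bc}$ is skew in $a$ and $c$. By the first claim, this means that
\[
n\nabla_{(a}\xi_{c)}+g_{ac}\nabla^b\xi_b=\nabla^b\big(\kappa_a\kappa_cy_b-\kappa_b\kappa_{(a}y_{c)}\big).
\]
Evaluate on $(\ell,m_i)$. The left-hand side vanishes, because by \eqref{eq:zeta},
\[
g(\nabla_\ell\xi,e_j)+g(\nabla_{e_j}\xi,\ell)=(P^\T\zeta+\wh H_;-\wh H'w)_j=0 .
\]
The right-hand side is $(\rho y)_i-\frac12(ty_i+y_i')$, which gives \eqref{eq:y1}.
\end{proof}

The radial system provides a second equation for $y$.

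\begin{lem}\label{lem:y2}
With the basic vector $v=U_;+\lambda bw$, we have
\begin{equation}\label{eq:y2}
ry'+(rt-1)y=(n-1)v .
\end{equation}
\end{lem}

\begin{proof}
The identity $\D^2w_i=\Omega_{ij}w_j$ gives $M_{ib;a}-M_{ia;b}=\Omega_{ijab}w_j$. Here $M$ is skew, and $\Omega$ is a curvature tensor by \eqref{eq:Omega}. So $M_{ij;a}=\Omega_{ijal}w_l$. Let a subscript $;x$ denote the contraction of the derivative index with a vector $x$. Then $b_{;x}=x\wedge w$, and
\begin{align*}
M_{;x}&=R(\cdot,\cdot,x,w)+2\lambda\langle x,bw\rangle b-\lambda(b^2x\wedge w+x\wedge b^2w-bx\wedge bw)-2U\,x\wedge w\\
&=R(\cdot,\cdot,x,w)+2\lambda\langle x,bw\rangle b-\lambda(b^3)_{;x}-2Ub_{;x}.
\end{align*}
By Lemma \ref{lem:bdot}, it follows that $Q_{;x}=R(\cdot,\cdot,x,w)+2\langle v,x\rangle b$.

Next we differentiate $\langle Q,Y\rangle=\langle Q,\rho\rangle$. Using $\rho_{;x}=\rho(x\wedge w)\rho$, the identity $\rho^2+(\rho^\T)^2=4r^2\Gamma^2-2\Gamma$, and \eqref{eq:RY}, we find
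\begin{equation}\label{eq:dQY}
\begin{aligned}
\tfrac12\langle Q,Y\rangle_;&=R[Y]w+(n-rt)v+(2r^2\Gamma^2-\Gamma)Qw\\
&=-(rt-1)\Gamma Qw+2r^2\Gamma^2Qw-\langle Q,Y\rangle Yw+(n-rt)v .
\end{aligned}
\end{equation}
Let $p=\det P$, so that $p'=tp$ and $p_;=2pYw$. By \eqref{eq:Ahat} and \eqref{eq:skew},
\[
py=(pH)_;+p\Gamma Qw+pv,\qquad r^2(pH/r)'=\tfrac12p\langle Q,Y\rangle .
\]
Therefore, for $r\neq0$,
\[
\frac{r^2}{p}\Big(\frac{py}{r}\Big)'=\tfrac12\langle Q,Y\rangle_;+\langle Q,Y\rangle Yw+(rt-1)\Gamma Qw-2r^2\Gamma^2Qw+(rt-1)v .
\]
The left-hand side is that of \eqref{eq:y2}, and the right-hand side is $(n-1)v$ by \eqref{eq:dQY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CKY}]
Eliminating $y'$ from \eqref{eq:y1} and \eqref{eq:y2} gives $(2r\rho-1)y=(n-1)v$, that is, $y=(n-1)\rho^\T Pv$. So along each geodesic \eqref{eq:y1} is an identity of rational functions of $r$. Its term of order $r^{-1}$ at infinity is $(n-1)(n-2)v=0$. Hence $v=0$ and $y=0$, and $h$ is a closed conformal Killing--Yano $2$-form by Lemma \ref{lem:defect}.

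By construction, $h(\cdot,k)=r\kappa$ and $g(\xi,k)=1$. With $z=\rho^\T w$, the null vector field $\wh\ell=\ell-z_im_i-\frac12|z|^2k$ satisfies $h(\cdot,\wh\ell)=-r\wh\ell^{\,\flat}$. The remaining claims follow from Lemma \ref{lem:converse} where $r\neq0$, and by continuity everywhere.
\end{proof}

\begin{rem}
The second set of hypotheses in Theorem \ref{thm:CKY} allows $W=0$. So on a space of constant curvature of dimension at least six, a twisting non-degenerate congruence obeying the optical constraint is an eigendirection of a closed conformal Killing--Yano $2$-form. These forms make up a finite-dimensional space. In dimension four, by contrast, the Kerr theorem produces such congruences from a free holomorphic function.
\end{rem}

\section{Robinson structures and the local form of the metric}\label{sec:Rob}
We keep the notation of Section \ref{sec:CKY}. Let $\mc B$ be the local quotient of $\ul{\mc M}$ by the curves $\varpi^i=0$, which are the projections of the orbits of $\xi$. We have $\D\varpi=0$, $\dot b=0$ and $\dot w=0$. So the Riemannian metric $\gamma=\varpi^i\varpi^i$, the $2$-form $b=\frac12b_{ij}\varpi^i\wedge\varpi^j$ and the $1$-form $w=w_i\varpi^i$ descend to $\mc B$, and $\omega_0$ induces the Levi-Civita connection $\nabla^\gamma$. Equations \eqref{eq:leaf} and \eqref{eq:Db} become
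\begin{equation}\label{eq:base}
\d\kappa=-2b,\qquad \nabla^\gamma_Xb=X^\flat\wedge w .
\end{equation}
Thus $b$ is a closed conformal Killing--Yano $2$-form on $(\mc B,\gamma)$.

\subsection{Robinson structures and CR embeddability}
Let $n=2m$ or $n=2m+1$, and suppose that the twist has rank $2m$. Its eigenspaces for the eigenvalues with negative imaginary part span a totally null subbundle of rank $m$ of the complexification of $K^\perp/K$. Let $N$ be its preimage in the complexification of $K^\perp$. Then $(N,K)$ is an almost Robinson structure, canonical up to complex conjugation.

\begin{thm}\label{thm:Rob}
Under either set of hypotheses of Theorem \ref{thm:CKY}, suppose that the twist has rank $2m$. Then $(N,K)$ is a Robinson structure. If $n=2m$, the induced CR structure on $\ul{\mc M}$ is locally equivalent to a strictly pseudoconvex hypersurface in $\C^{m+1}$ of the form $\operatorname{Im}z^0=\psi$, where $\psi$ is a smooth real function of $(z^1,\dots,z^m)$.
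\end{thm}

\begin{proof}
Let $\mc E\subset\C\otimes T\mc B$ be the sum of the eigenspaces of $b$ for the eigenvalues with negative imaginary part. Since $P$ commutes with $b$ and $\Gamma$ is positive, $N$ consists of the vectors in $\ker\kappa$ that project to $\mc E$.

On a dense open set, $\mc E$ and $\mc E^\perp$ are locally spanned by eigenvector fields of $b$. Take such fields $v_1,v_2$ in $\mc E$ and $v_3$ in $\mc E^\perp$, with eigenvalues $\beta_1,\beta_2,\beta_3$. Differentiating $bv_2=\beta_2v_2$ and using \eqref{eq:base}, we get
\[
(\beta_2+\beta_3)\,\gamma(\nabla^\gamma_{v_1}v_2,v_3)=\gamma\big((\nabla^\gamma_{v_1}b)v_2,v_3\big)=0 .
\]
As $\beta_2+\beta_3\neq0$, it follows that $\nabla^\gamma_{v_1}v_2$ lies in $\mc E$. By continuity, $\mc E$ is involutive everywhere. Since $\d\kappa=-2b$ vanishes on $\mc E$, the distribution $N$ is involutive too.

Let $n=2m$. By the Newlander--Nirenberg theorem, $\mc E$ is the $(0,1)$-bundle of a complex structure on $\mc B$, with coordinates $z^1,\dots,z^m$. The form $b$ is a closed, real and definite $(1,1)$-form, so locally $b=-\ii\partial\bar\partial\psi$ with $\psi$ real. Then $\kappa=\d\tau+\ii(\bar\partial-\partial)\psi$ for a fibre coordinate $\tau$ of $\ul{\mc M}\to\mc B$. The functions $z^0=\tau+\ii\psi$ and $z^1,\dots,z^m$ are annihilated by $N$, and they give the embedding.
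\end{proof}

\begin{rem}
Where the multiplicities of $b$ are constant, the proof of involutivity works for any choice of one eigenvalue from each conjugate pair. For simple spectrum this gives $2^{m-1}$ Robinson structures with null direction $K$, as found for the Kerr--NUT--(A)dS metrics in \cite{MTC}.
\end{rem}

\subsection{Generalised Kerr--NUT--(A)dS metrics}
\begin{prop}\label{prop:metric}
There is a function $X$ of one variable such that
\begin{equation}\label{eq:metric}
g=2\kappa\,\d r-\frac{X(r)}{\det P}\,\kappa^2+\big|P(\varpi+\Gamma w\,\kappa)\big|^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:forms}, the formula holds with $X=p\,(w^\T\Gamma w-2\wh H)$, where $p=\det P$. Differentiating $r\,w^\T\Gamma w=w^\T\rho w$ gives $(w^\T\Gamma w)_;=-2(w^\T\Gamma w)Yw-2\Gamma Mw$. From $y=0$ and \eqref{eq:Ahat}, we have $\wh H_;=-2\wh HYw-\Gamma Mw$. Since $p_;=2pYw$, it follows that $X_;=0$. Finally, $\dot H+\dot U=g(\nabla_\ell\xi,\ell)=0$ because $\xi$ is Killing, and so $\dot X=0$.
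\end{proof}

We now recall the theorem of Houri, Oota and Yasui \cite[Theorem 2 and Section 3]{HOY}, with their $1$-forms renumbered. Let $b$ be a closed conformal Killing--Yano $2$-form on a Riemannian manifold $(\mc B,\gamma)$. Near any point of a dense open set, let $\pm\ii x_1,\dots,\pm\ii x_s$ be its non-constant eigenvalues, and $\pm\ii c_j$ its non-zero constant ones. Let $\sigma_l$ be the elementary symmetric polynomials in the $x_\mu^2$, and put
\[
\Delta_\mu=\prod_{\mu'\neq\mu}(x_\mu^2-x_{\mu'}^2),\qquad \pi_j=\prod_\mu(x_\mu^2-c_j^2).
\]
Then
\begin{gather*}
\gamma=\sum_\mu\Big(\frac{\Delta_\mu}{X_\mu}\d x_\mu^2+\frac{X_\mu}{\Delta_\mu}\epsilon_\mu^2\Big)+\sum_j\pi_jg_j+\sigma_sg_0,\qquad \epsilon_\mu=\sum_{l=1}^s\frac{\partial\sigma_l}{\partial(x_\mu^2)}\vartheta_l,\\
b=\sum_\mu x_\mu\d x_\mu\wedge\epsilon_\mu+\sum_jc_j\pi_j\chi_j,\qquad w=\sum_\mu\frac{X_\mu}{\Delta_\mu}\epsilon_\mu .
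\end{gather*}
Here $X_\mu$ is a function of $x_\mu$ alone, each $g_j$ with $j\geq1$ is up to sign a K\"ahler metric with K\"ahler form $\chi_j$, and $g_0$ is a metric on a manifold of dimension $\dim\ker b$. The $1$-forms $\vartheta_l$ satisfy
\begin{equation}\label{eq:dtheta}
\d\vartheta_l=2\sum_j(-1)^{s-l}c_j^{2s-2l+1}\chi_j .
\end{equation}
When $\dim\ker b=1$, there is also a \emph{special type}, with a constant $c>0$ and a further form $\vartheta_{s+1}$ satisfying \eqref{eq:dtheta}. In that case, with $\epsilon_*=\sum_{l=0}^s\sigma_l\vartheta_{l+1}$, the term $\sigma_sg_0$ is replaced by $c\epsilon_*^2/\sigma_s$, and $c\epsilon_*/\sigma_s$ is added to $w$.

\begin{thm}\label{thm:normal}
Under either set of hypotheses of Theorem \ref{thm:CKY}, near every point of a dense open subset of $\mc M$ the metric is
\begin{equation}\label{eq:normal}
\begin{aligned}
g={}&-2\Theta\,\d r-\frac{X_0(r)}{\prod_\mu(r^2+x_\mu^2)}\Theta^2+\sum_j(r^2+c_j^2)\pi_jg_j+r^2\sigma_sg_0\\
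&+\sum_{\mu=1}^s\Big(\frac{(r^2+x_\mu^2)\Delta_\mu}{X_\mu}\d x_\mu^2+\frac{X_\mu}{(r^2+x_\mu^2)\Delta_\mu}\big(\Theta-(r^2+x_\mu^2)\epsilon_\mu\big)^2\Big),
\end{aligned}
\end{equation}
and $K$ is spanned by $\partial_r$. Here the notation is as above, $\Theta=\sum_{l=0}^s\sigma_l\vartheta_l$, and $\vartheta_0$ also satisfies \eqref{eq:dtheta}. In the special type, $r^2\sigma_sg_0$ is replaced by $c(\Theta-r^2\epsilon_*)^2/(r^2\sigma_s)$.
\end{thm}

\begin{proof}
Apply the theorem just recalled to \eqref{eq:base}, and define $\vartheta_0$ by $\Theta=-\kappa$. We have
\[
\sum_{l=1}^s\d\sigma_l\wedge\vartheta_l=2\sum_\mu x_\mu\d x_\mu\wedge\epsilon_\mu,\qquad c_j\pi_j=\sum_{l=0}^s(-1)^{s-l}c_j^{2s-2l+1}\sigma_l .
\]
So $\d\Theta=2b$ is exactly \eqref{eq:dtheta} for $l=0$. The matrix $P^\T P=\Gamma^{-1}$ acts on the eigenspaces of $b^2$ by $r^2+x_\mu^2$, $r^2+c_j^2$ and $r^2$. Replacing $\varpi$ by $\varpi+\Gamma w\,\kappa$ replaces $\epsilon_\mu$ by $\epsilon_\mu-\Theta/(r^2+x_\mu^2)$ and $\epsilon_*$ by $\epsilon_*-\Theta/r^2$, and changes nothing else. Finally, $\det P$ is $\prod_\mu(r^2+x_\mu^2)$ times a function of $r$. Substitution in \eqref{eq:metric} gives \eqref{eq:normal}.
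\end{proof}

Where $X_0\neq0$, the forms $\vartheta_l+r^{2(s-l)}\d r/X_0$ and the substitution $x_0=\ii r$ turn \eqref{eq:normal} into the generalised Kerr--NUT--(A)dS metric of \cite{HOY,HOY08}. The Einstein equations for this family are solved in \cite[Theorem 3]{HOY08}: the metrics $g_0$ and $g_j$ are Einstein, and $X_0,\dots,X_s$ are explicit functions depending on finitely many constants. The form \eqref{eq:normal} also covers the limiting case $X_0=0$.

\begin{exa}[The Kerr--NUT--(A)dS metric]
Let $n=2m$, and suppose that all eigenvalues of $b$ are non-constant. Then $s=m$, the metrics $g_0$ and $g_j$ are absent, and $\vartheta_l=\d\psi_l$ for coordinates $\psi_l$. By \cite{CLP,HHOY}, the Einstein equations amount to
\[
X_\mu=\mc P(x_\mu^2)+L_\mu x_\mu,\qquad X_0=(-1)^{m+1}\mc P(-r^2)+L_0r,
\]
where $\mc P(x)$ is $-\lambda x^{m+1}$ plus a polynomial of degree at most $m$. These are the metrics of Chen, L\"u and Pope, with mass parameter $L_0$ and NUT parameters $L_\mu$. The case $m=2$, $L_1=L_2=0$ is the family obtained in \cite{KO}.
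\end{exa}

\section{Dimension five and the remaining cases}\label{sec:other}
Theorem \ref{thm:GS} holds in dimension five, but the proof of Lemma \ref{lem:bdot} requires $n\geq4$. The five-dimensional counterpart of Theorem \ref{thm:normal} is the theorem of \cite{FGR}.

Two cases lie outside our results. The first is that of a non-degenerate multiple WAND with $\varphi=0$ on an open set. If the whole matrix $\Phi$ vanishes there, a second multiple WAND exists by \cite{OPP18}, although the optical constraint may fail. If $\Phi$ is non-zero but trace-free, then $H$ has no pole and the proof of Proposition \ref{prop:main} does not apply. We do not know whether the optical constraint must hold in that situation.

The second is that of a degenerate optical matrix. No analogue of Theorem \ref{thm:normal} can hold there, since this class contains the product of any four-dimensional algebraically special Ricci-flat metric with a flat factor.

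\begin{thebibliography}{99}
\bibitem{FGR} G. Bernardi de Freitas, M. Godazgar and H. S. Reall, \emph{Uniqueness of the Kerr--de Sitter spacetime as an algebraically special solution in five dimensions}, Comm. Math. Phys. 340 (2015), 291--323.

\bibitem{CLP} W. Chen, H. L\"u and C. N. Pope, \emph{General Kerr--NUT--AdS metrics in all dimensions}, Class. Quantum Grav. 23 (2006), 5323--5340.

\bibitem{CMPP} A. Coley, R. Milson, V. Pravda and A. Pravdov\'a, \emph{Classification of the Weyl tensor in higher dimensions}, Class. Quantum Grav. 21 (2004), L35--L41.

\bibitem{DR} M. Durkee and H. S. Reall, \emph{A higher-dimensional generalization of the geodesic part of the Goldberg--Sachs theorem}, Class. Quantum Grav. 26 (2009), 245005.

\bibitem{FLT} A. Fino, T. Leistner and A. Taghavi-Chabert, \emph{Almost Robinson geometries}, Lett. Math. Phys. 113 (2023), 56.

\bibitem{GS} J. N. Goldberg and R. K. Sachs, \emph{A theorem on Petrov types}, Acta Phys. Polon. Suppl. 22 (1962), 13--23.

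\bibitem{HHOY} N. Hamamoto, T. Houri, T. Oota and Y. Yasui, \emph{Kerr--NUT--de Sitter curvature in all dimensions}, J. Phys. A 40 (2007), F177--F184.

\bibitem{HLN} C. D. Hill, J. Lewandowski and P. Nurowski, \emph{Einstein's equations and the embedding of 3-dimensional CR manifolds}, Indiana Univ. Math. J. 57 (2008), 3131--3176.

\bibitem{HOY08} T. Houri, T. Oota and Y. Yasui, \emph{Generalized Kerr--NUT--de Sitter metrics in all dimensions}, Phys. Lett. B 666 (2008), 391--394; arXiv:0805.0838.

\bibitem{HOY} T. Houri, T. Oota and Y. Yasui, \emph{Closed conformal Killing--Yano tensor and the uniqueness of generalized Kerr--NUT--de Sitter spacetime}, Class. Quantum Grav. 26 (2009), 045015; arXiv:0805.3877.

\bibitem{KO} D. Koko\v{s}ka and M. Ortaggio, \emph{On the uniqueness of the Kerr--(A)dS metric as a type II(D) solution in six dimensions}, Phys. Rev. D 112 (2025), 044050.

\bibitem{KO26} D. Koko\v{s}ka and M. Ortaggio, \emph{On type II(D) Einstein spacetimes in six dimensions}, arXiv:2602.18074.

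\bibitem{LNT} J. Lewandowski, P. Nurowski and J. Tafel, \emph{Einstein's equations and realizability of CR manifolds}, Class. Quantum Grav. 7 (1990), L241--L246.

\bibitem{MTC} L. Mason and A. Taghavi-Chabert, \emph{Killing--Yano tensors and multi-Hermitian structures}, J. Geom. Phys. 60 (2010), 907--923.

\bibitem{NT} P. Nurowski and A. Trautman, \emph{Robinson manifolds as the Lorentzian analogs of Hermite manifolds}, Differential Geom. Appl. 17 (2002), 175--195.

\bibitem{O17} M. Ortaggio, \emph{On the uniqueness of the Myers--Perry spacetime as a type II(D) solution in six dimensions}, JHEP 06 (2017), 042.

\bibitem{OPP09a} M. Ortaggio, V. Pravda and A. Pravdov\'a, \emph{Higher dimensional Kerr--Schild spacetimes}, Class. Quantum Grav. 26 (2009), 025008.

\bibitem{OPP09b} M. Ortaggio, V. Pravda and A. Pravdov\'a, \emph{Asymptotically flat, algebraically special spacetimes in higher dimensions}, Phys. Rev. D 80 (2009), 084041.

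\bibitem{OPP13} M. Ortaggio, V. Pravda and A. Pravdov\'a, \emph{On the Goldberg--Sachs theorem in higher dimensions in the non-twisting case}, Class. Quantum Grav. 30 (2013), 075016.

\bibitem{OPP18} M. Ortaggio, V. Pravda and A. Pravdov\'a, \emph{On higher dimensional Einstein spacetimes with a non-degenerate double Weyl aligned null direction}, Class. Quantum Grav. 35 (2018), 075004.

\bibitem{OPPR} M. Ortaggio, V. Pravda, A. Pravdov\'a and H. S. Reall, \emph{On a five-dimensional version of the Goldberg--Sachs theorem}, Class. Quantum Grav. 29 (2012), 205002.

\bibitem{PO} J. Podolsk\'y and M. Ortaggio, \emph{Robinson--Trautman spacetimes in higher dimensions}, Class. Quantum Grav. 23 (2006), 5785--5797.

\bibitem{Tach} S. Tachibana, \emph{On conformal Killing tensor in a Riemannian space}, T\^ohoku Math. J. 21 (1969), 56--64.

\bibitem{TC12} A. Taghavi-Chabert, \emph{The complex Goldberg--Sachs theorem in higher dimensions}, J. Geom. Phys. 62 (2012), 981--1012.

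\bibitem{TC22} A. Taghavi-Chabert, \emph{Twisting non-shearing congruences of null geodesics, almost CR structures and Einstein metrics in even dimensions}, Ann. Mat. Pura Appl. 201 (2022), 655--693.

\bibitem{TP} T. Tint\v{e}ra and V. Pravda, \emph{On the Goldberg--Sachs theorem in six dimensions}, Gen. Relativity Gravitation 51 (2019), 111.
\end{thebibliography}

\end{document}
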